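\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Zz}{\mathcal{Z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Tr}{\mathrm{Tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Sign-Free Quantum Representations]{Sign-Free Quantum Representations from Unitary Modular Categories}
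\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the unitary modular categories whose mapping class group representations can be written with nonnegative matrices in arbitrarily large genus. This is the intrinsic sign problem for bosonic topological order, posed at the level of the TQFT. The categories in question are exactly the untwisted doubles of finite groups, and no bound on the genus suffices to recognize them.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this article is the sequence of projective unitary representations $\rho_g$ that a unitary modular category $\CC$ assigns to the mapping class groups of the closed oriented surfaces $\Sigma_g$. We call $\rho_g$ \textbf{sign-free} if its underlying space $V_g$ has a basis in which every mapping class acts by a scalar multiple of a matrix with nonnegative entries.

Physically, $V_g$ is the space of ground states of a topological phase on $\Sigma_g$. The standard condition under which quantum Monte Carlo simulation avoids the sign problem is that the Hamiltonian be \emph{stoquastic}, \emph{i.e.}, have nonpositive off-diagonal entries in a local basis. A phase with no such Hamiltonian is said to have an \emph{intrinsic sign problem}, and one would like to know which phases these are. Smith, Golan and Ringel \cite{SGR} argued that for a stoquastic Hamiltonian the Dehn twist of the torus permutes the Perron--Frobenius ground states. Sign-freeness is the same condition on an arbitrary surface.

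The first obstructions were found by Hastings \cite{H} for the double semion phase and by Ringel and Kovrizhin \cite{RK} for chiral phases. In \cite{SGR} the topological spins are shown to form complete sets of roots of unity, and in \cite{SYKC} the higher Gauss sums are shown to be positive. These necessary conditions involve only the modular data, and they leave the classification open. On the algebraic side, the closest result known to us is the classification of Hopf algebras with a positive basis \cite{LYZ}. A sign-free $\rho_g$ has finite image, but this is much weaker: it holds for all weakly group-theoretical modular categories \cite{LR}.

The standard sign-free examples are the centers $\Zz(\Vect_G)$ for finite groups $G$, where mapping classes permute the $G$-bundles on $\Sigma_g$ (see \cite{FQ,FF}). We show that there are no others:

\begin{theorem}\label{main}
For a unitary modular category $\CC$ the following are equivalent.
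\begin{enumerate}
\item[(a)] $\rho_g$ is sign-free for infinitely many $g$.
\item[(b)] $\rho_g$ is sign-free for all $g$.
\item[(c)] $\CC$ is braided equivalent to $\Zz(\Vect_G)$ for some finite group $G$.
\end{enumerate}
\end{theorem}

The bases in (a) are not assumed to be local, or related for different $g$. The theorem determines which of these TQFTs have a state sum with nonnegative weights (Corollary \ref{statesum}). Unbounded genus is needed: for each $h$ there is a category that fails (c) and is sign-free in all genera up to $h$ (Proposition \ref{sharp}). Our results concern the TQFT. The passage from a general gapped stoquastic Hamiltonian to a sign-free $\rho_g$ is a physical argument which we do not make rigorous here.

The proof takes place in infinite genus, where the projection onto the trivial color on a curve is a limit of averages of mapping classes (Section \ref{stable}). It therefore inherits nonnegativity, and its support yields a symmetric subcategory of maximal dimension (Section \ref{models}). Enlarging a group by weak limits is the method of Olshanski and Okounkov \cite{O}, and the study of characters through fixed point sets goes back to Vershik \cite{V}. The limiting trace is the analogue for $\CC$ of the Yang--Mills measure of \cite{BFK}.

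\section{Preliminary Results}\label{prelim}

Let $I$ index the simple objects of $\CC$, with unit $1$, dimensions $d_i>0$ and twists $\theta_i$. Put $D=(\sum_i d_i^2)^{1/2}$. The trace of the double braiding is
\begin{equation}\label{balance}
s_{ij}=\theta_i^{-1}\theta_j^{-1}\sum_k N_{ij}^k d_k\theta_k .
\end{equation}
By \cite{M}, $i$ and $j$ centralize each other if and only if $s_{ij}=d_id_j$, and a fusion subcategory $\EE$ with centralizer $\EE'$ satisfies
\begin{equation}\label{muger}
\dim\EE\,\dim\EE'=D^2,\qquad
\sum_{i\in\EE}d_is_{ij}=\begin{cases}d_j\dim\EE,& j\in\EE'\\ 0,& j\notin\EE'.\end{cases}
\end{equation}
Thus a symmetric subcategory $\EE$ has dimension at most $D$, with equality exactly when $\EE'=\EE$. We then call $\EE$ \textbf{self-centralizing}. By Deligne's theorem such an $\EE$ is $\Rep(G_\EE,z)$. Here $G_\EE$ is a group of order $D$, the element $z$ is central with $z^2=1$, and the flip is modified by a sign on pairs of representations on which $z=-1$. The twist is the action of $z$. If $z=1$ then $\CC\simeq\Zz(\Vect_{G_\EE}^\omega)$ for some $\omega\in H^3(G_\EE,U(1))$. See \cite{DGNO} for these two facts.

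Let $Z$ be the Reshetikhin--Turaev invariant, with $Z(S^3)=1/D$ and $Z(S^1\times S^2)=1$, so that $D|Z|$ is multiplicative under connected sum. We use the following standard properties \cite{T,BK}.

\begin{enumerate}
\item[(Z1)] A colored ribbon graph $L\subset\Sigma_g\times[0,1]$ acts on $V_g$ by an operator $W(L)$. These operators span a $*$-algebra under stacking, and $\rho_g(\gamma)W(L)\rho_g(\gamma)^{-1}=W(\gamma L)$. An oriented simple closed curve $a$ with color $i$ acts by
$$W_a(i)=\sum_j \frac{s_{ij}}{d_j}\,\Pi_a(j),$$
where $\Pi_a(j)$ is the projection onto the states in which $a$ carries the color $j$. Since $s$ is invertible, the $\Pi_a(j)$ are linear combinations of the $W_a(i)$. The Dehn twist $T_a$ is represented by $t_a=\sum_j\theta_j\Pi_a(j)$, and the $t_a$ satisfy the lantern relations exactly.

\item[(Z2)] For a subsurface $Q$ we have $V_g=\bigoplus_c V(Q;c)\otimes V(\Sigma_g\setminus Q;c^*)$, summed over colorings $c$ of $\partial Q$. Graphs and twists supported in $Q$ act on the first factors. A connected surface of genus $h$ with boundary colors $c_1,\ldots,c_n$ has a state space of dimension
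$$\sum_j (D/d_j)^{2h-2}\prod_k s_{c_kj}/d_j .$$

\item[(Z3)] For a graph $L$ in a handlebody $H$ put
$$\langle L\rangle_H=Z(H\cup -H,L)/Z(H\cup -H).$$
This is unchanged if we project the strands through a properly embedded disc onto their unit-isotypic part and then cut $H$ along the disc. On a disjoint union of handlebodies it is the product of the values on the components. We refer to this as the \textbf{cutting rule}.

\item[(Z4)] The TQFT of $\Zz(\Vect_G^\omega)$ is Dijkgraaf--Witten theory \cite{FQ,TV}. In particular, for connected $M$,
$$Z(M)=\frac1{|G|}\sum_{\phi\in\Hom(\pi_1M,G)}\langle\phi^*\omega,[M]\rangle .$$
\end{enumerate}

Write $p_a=\Pi_a(1)$ and $\Pi_a(\EE)=\sum_{j\in\EE}\Pi_a(j)$. For self-centralizing $\EE$, equation \eqref{muger} gives
\begin{equation}\label{proj}
p_a=\frac1{D^2}\sum_{i\in I}d_iW_a(i),\qquad \Pi_a(\EE)=\frac1D\sum_{i\in\EE}d_iW_a(i).
\end{equation}

\begin{lemma}\label{perm}
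Suppose $g\geq3$ and $\rho_g$ is sign-free. Then $\rho_g$ lifts to a permutation representation on a basis of $V_g$, in which $T_a$ acts by $t_a$ for every nonseparating curve $a$.
\end{lemma}
\begin{proof}
Represent each mapping class by the unique nonnegative multiple of its matrix with determinant $\pm1$. This is a linear representation by unitary operators. A nonnegative matrix with nonnegative inverse is monomial, so after scaling the basis vectors to length one we obtain permutation matrices. The permutation representing $T_a$ is $\lambda t_a$, and by conjugacy the scalar $\lambda$ is the same for all nonseparating $a$. For $g\geq 3$ there is a lantern with all seven curves nonseparating, so $\lambda^4=\lambda^3$.
\end{proof}

\section{The Stable Trace}\label{stable}

In this section $\CC$ is any unitary modular category. Let $\Sigma$ be a closed half-plane with an infinite row of handles. Let $Q_m\subset\Sigma$ be a subsurface with one boundary circle containing the first $m$ handles, and $a_k$ an oriented nonseparating curve in the $k$-th handle. Write $\Gamma_m$ for the mapping class group of $Q_m$ and put $\Gamma=\bigcup_m\Gamma_m$. These groups are generated by twists along nonseparating curves. We obtain $\Sigma_g$ by capping $Q_g$ with a disc, so each graph in $\Sigma\times[0,1]$ acts on $V_g$ for large $g$. By a \textbf{lift} of $\gamma\in\Gamma_m$ we mean the product of the $t_a^{\pm1}$ corresponding to some factorization of $\gamma$ into nonseparating twists in $Q_m$.

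\begin{prop}\label{trace}
The normalized trace of $W(L)$ on $V_g$ has a limit $\tau(W(L))$ as $g\to\infty$. Moreover:
\begin{enumerate}
\item If $L\subset Q\times[0,1]$, where $Q\subset\Sigma$ is compact and connected with connected complement, then $\tau(W(L))=\langle L\rangle_{Q\times[0,1]}$.
\item If $w$ is a lift of $\gamma\in\Gamma_m$, then $|\tau(w)|=D^{1-2m}|Z(B_\gamma)|$, where $B_\gamma$ is the open book with page $Q_m$ and monodromy $\gamma$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $y=\bigoplus_c y_c\otimes 1$ be supported in $Q$, and let $h$ be the genus of $\Sigma_g\setminus Q$. As $h\to\infty$ only the terms with $d_j=1$ contribute to leading order in the dimension formula of (Z2). For such $j$ the function $i\mapsto s_{ij}/d_i$ is a grading of $\CC$ by roots of unity, and the product of its values on the $c_k$ is $1$ whenever $V(Q;c)\neq0$. For these $c$ the dimension of $V(\Sigma_g\setminus Q;c^*)$ is therefore asymptotically proportional to $d_c:=\prod_kd_{c_k}$. Hence the limit exists and
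\begin{equation}\label{tau}
\tau(y)=\frac{\sum_c d_c\Tr(y_c)}{\sum_c d_c\dim V(Q;c)}.
\end{equation}
Now $\Tr(y_c)$ is the invariant of the mapping torus of the capped surface, with the cores of the caps colored by $c$. Summing with weights $d_c$ performs surgery on these cores and produces the open book with page $Q$, up to a constant and an anomaly phase. For trivial monodromy this open book is the double of $Q\times[0,1]$, and the constant and phase cancel in \eqref{tau}. This gives (1). For (2), the double of $Q_m\times[0,1]$ is $\#^{2m}S^1\times S^2$, whose invariant is $D^{2m-1}$.
\end{proof}

Let $\RR$ be the von Neumann algebra generated by the $W(L)$ in a tracial ultraproduct of the algebras $\End(V_g)$. It has the faithful trace $\tau$, and $\Gamma$ acts on it by conjugation with lifts. Let $\Aa_m\subset\RR$ be the commutative algebra spanned by the projections
$$\Pi(\mathbf i)=\Pi_{a_1}(i_1)\cdots\Pi_{a_m}(i_m),\qquad \mathbf i\in I^m.$$
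We regard its elements as functions on $I^m$, and write $E_m$ for the orthogonal projection of $L^2(\RR,\tau)$ onto $\Aa_m$.

By the cutting rule, $\tau(W_{a_1}(i_1)\cdots W_{a_m}(i_m))=0$ unless every $i_k$ is $1$. The same holds for two curves $a,b$ meeting once. By \eqref{muger} and \eqref{proj} it follows that
\begin{equation}\label{indep}
\tau(\Pi(\mathbf i))=\prod_k\frac{d_{i_k}^2}{D^2},\qquad \tau(p_ap_b)=D^{-4}\ \text{ if $a$ and $b$ meet once.}
\end{equation}

\subsection{Invariants of curve stabilizers}

Let $\Gamma(m)\subset\Gamma$ be the subgroup fixing each of the oriented curves $a_1,\ldots,a_m$ up to isotopy.

\begin{prop}\label{local}
The space of $\Gamma(m)$-invariant vectors in $L^2(\RR,\tau)$ is $\Aa_m$.
\end{prop}
\begin{proof}
Elements of $\Aa_m$ are invariant. For the converse, let $x$ be a linear combination of graphs in $Q_n\times[0,1]$, with $n\geq m$. We first find $\varphi\in\Gamma(m)$ such that
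\begin{equation}\label{mix}
\tau(x^*\varphi(x))=\|E_mx\|_2^2 .
\end{equation}

The surface $Q_n$ is obtained by attaching bands to the union $U$ of annular neighborhoods of $a_1,\ldots,a_m$. Attach a second copy of each band, with its feet just beside those of the first, and call the resulting abstract surface $\widehat Q$. Glue to all of $\partial\widehat Q$ a copy of $\Sigma$ with the right number of open discs removed. The result is homeomorphic to $\Sigma$. Any two orientation-preserving embeddings of $Q_n$ in the interior of $\Sigma$ differ by an element of $\Gamma$. So we may assume that $Q_n\subset\widehat Q\subset\Sigma$, with $\Sigma\setminus\widehat Q$ connected, and we may choose $\varphi\in\Gamma(m)$ preserving $U$ and carrying the first system of bands to the second.

Compute $\tau(x^*\varphi(x))$ in $\widehat Q\times[0,1]$ by cutting all the bands. The first system meets only $x^*$ and the second only $\varphi(x)$. Cutting its bands turns $x$ into a combination of graphs in $U\times[0,1]$, that is, into an element $x_0\in\Aa_m$. Hence $\tau(x^*\varphi(x))=\tau(x_0^*x_0)$. The cutting rule also gives $\tau(xx')=\tau(x_0x')$ for all $x'\in\Aa_m$, so $x_0=E_mx$. This proves \eqref{mix}.

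Now suppose that $y$ is invariant and $E_my=0$. Choose $x$ as above with $\|x-y\|_2<\epsilon$. Then $\|y\|_2^2=\langle\varphi(y),y\rangle$ differs by $O(\epsilon)$ from $\|E_mx\|_2^2\leq\epsilon^2$. Thus $y=0$.
\end{proof}

Fix a curve $c$ such that $a_1,a_2,c$ bound a pair of pants with connected complement, and put
$$\delta=T_cT_{a_1}^{-1}T_{a_2}^{-1},\qquad v=t_ct_{a_1}^{-1}t_{a_2}^{-1}.$$

\begin{cor}\label{pants}
\begin{enumerate}
\item $vp_{a_1}=p_{a_1}$ and $vp_{a_2}=p_{a_2}$.
\item If $y\in\Aa_2$ and $vy=y$, then $y$ is supported on pairs of objects that centralize each other.
\item $E_1v=p_{a_1}$, and $p_{a_1}$ lies in the $L^2$-closed convex hull of the $\Gamma(1)$-orbit of $v$.
\end{enumerate}
\end{cor}
\begin{proof}
If one boundary color of a pair of pants is trivial, the other two have the same twist. This gives (1). By \eqref{tau}, and with suitable orientations, the projection onto the colors $(i,j,k)$ of $(a_1,a_2,c)$ has trace $N_{ij}^kd_id_jd_k/D^4$. So \eqref{balance} gives
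$$(E_2v)(i,j)=\frac{s_{ij}}{d_id_j}.$$
Applying $E_2$ to $vy=y$ proves (2). Averaging over $j$ with weights $d_j^2/D^2$ gives $E_1v=p_{a_1}$, by \eqref{muger}. Finally, in any unitary representation the projection of a vector onto the invariants lies in the closed convex hull of its orbit. So (3) follows from Proposition \ref{local}.
\end{proof}

\subsection{Heegaard splittings}

Let $H$ be the handlebody with boundary $\Sigma_m$ and meridians $a_1,\ldots,a_m$. For $\gamma\in\Gamma_m$ put $b_k=\gamma^{-1}a_k$, and let $M_\gamma$ be the manifold with Heegaard diagram $(a_k),(b_k)$. Every closed connected oriented $3$-manifold arises this way. Put $P=p_{a_1}\cdots p_{a_m}$.

\begin{prop}\label{heegaard}
\begin{enumerate}
\item If $w$ is a lift of $\gamma$, then $PwP=\kappa P$ for a scalar $\kappa$ with $|\kappa|=D^{1-m}|Z(M_\gamma)|$.
\item If $\EE$ is self-centralizing, then
$$P\,\Pi_{b_1}(\EE)\cdots\Pi_{b_m}(\EE)\,P=D^{-m}\,|\Hom(\pi_1M_\gamma,G_\EE)|\,P .$$
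\end{enumerate}
\end{prop}
\begin{proof}
By (Z2), $PV_g=\xi\otimes V_{g-m}$, where $\xi\in V_m$ is the vector of $H$ and $\|\xi\|^2=D^{m-1}$. This gives (1). It also gives $PW(L)P=\langle L\rangle_HP$ for any $L\subset Q_m\times[0,1]$, pushed into $H$.

For (2) write $\EE=\Rep(G,z)$. View $H\subset S^3$ as a thickened planar surface, and draw the link $L=b_1\cup\cdots\cup b_m$ so that its surface framing is the blackboard framing. Color $b_k$ by $i_k\in\EE$, with character $\chi_{i_k}$. Evaluation in $\EE$ differs from evaluation in $\Rep(G)$ by a sign at each crossing of two odd strands. Distinct components cross an even number of times, and the number of self-crossings of $b_k$ has the parity $q(b_k)$ of its self-linking number. Projecting onto the unit in a handle is averaging over $G$. Therefore
$$\langle L\rangle_H=\frac1{|G|^m}\sum_{\phi:\pi_1H\to G}\ \prod_k\chi_{i_k}\big(\phi(b_k)z^{q(b_k)}\big).$$
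By \eqref{proj} and $|G|=D$, the left side of (2) is $D^{-m}P$ times the number of $\phi$ with $\phi(b_k)=z^{q(b_k)}$ for all $k$.

Self-linking modulo $2$ is a quadratic refinement $q$ of the intersection form on $H_1(\Sigma_m;\Z/2)$. It is linear on the span of the $b_k$. It vanishes on the span of the $a_k$, which is the kernel of the map to $H_1(H;\Z/2)$. Hence there is a homomorphism $\varepsilon:\pi_1H\to\Z/2$ with $\varepsilon(b_k)=q(b_k)$ for all $k$. Multiplication by $z^\varepsilon$ matches the $\phi$ counted above with those that kill every $b_k$, and the latter form $\Hom(\pi_1M_\gamma,G)$.
\end{proof}

\section{Classical Models}\label{models}

\begin{defn}
A \textbf{classical model} for $\CC$ is a measure-preserving action of $\Gamma$ on a standard probability space $(X,\mu)$ such that $\mu(\Fix\,\gamma)=\tau(w)$ whenever $w$ is a lift of $\gamma\in\Gamma$.
\end{defn}

\begin{lemma}\label{exist}
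If $\rho_g$ is sign-free for infinitely many $g$, then $\CC$ has a classical model.
\end{lemma}
\begin{proof}
For each such $g\geq 3$ take the stabilizer in $\Gamma_g$ of a uniformly random element of the basis in Lemma \ref{perm}. It contains $\gamma$ with probability equal to the normalized trace of $w$. A weak-$*$ limit point of these laws, on the compact space of subgroups of $\Gamma$, is invariant under conjugation and contains $\gamma$ with probability $\tau(w)$. Every conjugation-invariant law on the subgroups of a countable group is the law of the stabilizer in a measure-preserving action \cite[Theorem 2.6]{A7}.
\end{proof}

Fix a classical model. We disregard null sets throughout. Let $\MM$ be the von Neumann algebra of the orbit equivalence relation \cite{FM}. Its elements are kernels $y(x,x')$ on pairs of points in one orbit, multiplied as matrices, and its trace is $\int y(x,x)\,d\mu$. It contains $L^\infty(X)$ as the diagonal kernels, and the permutation kernels $u_\gamma$. Let $\NN\subset\MM$ be the von Neumann algebra generated by the $u_\gamma$, and $E_\NN:\MM\to\NN$ the trace-preserving conditional expectation.

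By the definition of a classical model, $u_{T_a}\mapsto t_a$ extends to a trace-preserving, $\Gamma$-equivariant embedding of $\NN$ in $\RR$. \emph{We regard $\NN$ as a subalgebra of both $\MM$ and $\RR$}, and write $\tau$ for both traces.

\subsection{The vacuum projections}

Call a kernel \textbf{substochastic} if it is nonnegative with row sums at most $1$.

\begin{lemma}\label{blocks}
Let $p\in\MM$ be a substochastic projection. Then the set $\{x:p(x,x)>0\}$ is partitioned into finite sets $C$ such that $p$ equals $1/|C|$ on each $C\times C$ and vanishes elsewhere.
\end{lemma}
\begin{proof}
Consider a nonzero column $f=p(\cdot,x_0)$. It is square summable, so it attains its maximum on a finite set $C$. As $pf=f$, the row of any $x\in C$ has sum $1$ and is supported in $C$. For such $x$ we have $p(x,x_0)>0$, so $x_0\in C$. By symmetry $f$ is the row of $x_0$, and hence $f=\one_C/|C|$. The same argument applies to the column of any $x\in C$. That column is supported in $C$ and takes the value $1/|C|$ at $x_0$, so it also equals $f$.
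\end{proof}

We call the sets $C$ the \textbf{classes} of $p$. Limits in $L^2$ of convex combinations of the $u_\gamma$ are substochastic by Fatou's lemma. So Corollary \ref{pants}(3) shows that, for every nonseparating curve $a$, the projection $p_a$ lies in $\NN$ and is substochastic. Let $X_a$ be the union of its classes and $f_a(x)=p_a(x,x)$. An element $\gamma\in\Gamma$ carries the classes of $p_a$ to those of $p_{\gamma a}$.

\begin{prop}\label{classes}
Let $a,b$ be curves that either meet once, or are disjoint with connected complement.
\begin{enumerate}
\item A class of $p_a$ and a class of $p_b$ have at most one point in common.
\item Every class of $p_a$ has exactly $D$ points.
\item $\mu(X_a)=1/D$ and $\mu(X_a\cap X_b)=1/D^2$.
\item $\delta$ fixes $X_{a_1}\cap X_{a_2}$ pointwise.
\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{indep}, $\int f_a\,d\mu=D^{-2}$ and
\begin{equation}\label{overlap}
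D^{-4}=\tau(p_ap_b)=\int f_af_b\,d\mu+\int\sum_{x'\neq x}p_a(x,x')p_b(x,x')\,d\mu(x).
\end{equation}
Each of the two kinds of pairs forms a single $\Gamma$-orbit. For every $n$ there are $n$ curves which are pairwise of the same kind as $a,b$: take the cores of $n$ pairwise interlaced bands on a disc, or take $a_1,\ldots,a_n$. The sum of the corresponding functions $f$ has variance at most
$$n+n(n-1)\Big(\int f_af_b\,d\mu-D^{-4}\Big).$$
Letting $n\to\infty$ gives $\int f_af_b\,d\mu\geq D^{-4}$. The last term of \eqref{overlap} is nonnegative, so it vanishes and $\int f_af_b\,d\mu=D^{-4}$. The vanishing is (1).

Now let $b$ meet $a$ once. Then $T_b(a)$ also meets $a$ once, so the corresponding genus one Heegaard manifold is $S^3$. Proposition \ref{heegaard}(1) gives $p_at_bp_a=\kappa p_a$ with $|\kappa|=1/D$, and $\kappa=1/D$ because all the kernels are nonnegative. For a class $C$ of $p_a$ this says that $|C\cap T_bC|=|C|/D$. But $T_bC$ is a class of $p_{T_b(a)}$, so by (1) this nonempty intersection is a single point. This proves (2). Hence $f_a=\one_{X_a}/D$, and (3) follows from the two integrals above.

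By Corollary \ref{pants}(1), $\delta$ preserves every class of $p_{a_1}$ and every class of $p_{a_2}$. So (4) follows from (1).
\end{proof}

\subsection{Self-centralizing subcategories}

Put $X(m)=X_{a_1}\cap\cdots\cap X_{a_m}$ and $h_m=E_\NN(\one_{X(m)})$, with $h_0=1$.

\begin{prop}\label{mixture}
We have $\mu(X(m))=D^{-m}$. There is a probability distribution $(\alpha_\EE)$ on the set of self-centralizing subcategories of $\CC$ such that, for all $m$,
$$h_m=\sum_\EE \alpha_\EE\,\Pi_{a_1}(\EE)\cdots\Pi_{a_m}(\EE).$$
\end{prop}
\begin{proof}
The element $h_m\in\NN\subset\RR$ is $\Gamma(m)$-invariant. By Proposition \ref{local} it is a function on $I^m$, with values in $[0,1]$. It is a symmetric function, since $\Gamma$ realizes all permutations of $a_1,\ldots,a_m$.

For $y\in\Aa_m$ and $k>m$, conjugating by an element of $\Gamma(m)$ that takes $a_{m+1}$ to $a_k$ gives
$$\tau(yh_{m+1})=\tau\big(y\,E_\NN(\one_{X(m)}\one_{X_{a_k}})\big).$$
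By Proposition \ref{classes}(3), the averages of the functions $\one_{X_{a_k}}$ converge in $L^2$ to $1/D$. Hence $\tau(yh_{m+1})=\tau(yh_m)/D$. In particular $\mu(X(m))=D^{-m}$, and
\begin{equation}\label{nu}
\nu_m(\mathbf i)=D^m\tau(\Pi(\mathbf i)h_m)=h_m(\mathbf i)\prod_k\frac{d_{i_k}^2}{D}
\end{equation}
is a consistent family of exchangeable probability measures. By de Finetti's theorem, $\nu_m=\int\lambda^{\otimes m}\,d\alpha(\lambda)$ for a probability measure $\alpha$ on the distributions $\lambda$ on $I$.

Evaluating \eqref{nu} at $(i,\ldots,i)$ gives $\int\lambda(i)^m\,d\alpha\leq(d_i^2/D)^m$ for all $m$. So $\lambda(i)\leq d_i^2/D$ almost surely. Proposition \ref{classes}(4) gives $u_\delta\one_{X(2)}=\one_{X(2)}$, and hence $vh_2=h_2$. By Corollary \ref{pants}(2), almost surely any two objects in the support of $\lambda$, equal or not, centralize each other. They generate a symmetric subcategory $\EE$, and
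$$1=\sum_{i\in\EE}\lambda(i)\leq\frac{\dim\EE}{D}\leq1 .$$
So $\EE$ is self-centralizing and $\lambda(i)=d_i^2/D$ for all $i\in\EE$. Substituting in \eqref{nu} gives the formula for $h_m$.
\end{proof}

\begin{prop}\label{count}
If $\alpha_\EE>0$, then $D|Z(M)|=|\Hom(\pi_1M,G_\EE)|$ for every closed connected oriented $3$-manifold $M$.
\end{prop}
\begin{proof}
Write $M=M_\gamma$ with $\gamma\in\Gamma_m$. The projection $P$ is a product of substochastic kernels, so it is substochastic and
$$P(x,x)\geq\prod_kf_{a_k}(x)=D^{-m}\one_{X(m)}(x).$$
Both sides have integral $D^{-2m}$, so they are equal. Thus the classes of $P$ have $D^m$ points each, and their union is $X(m)$.

By Proposition \ref{heegaard}(1) and nonnegativity, $Pu_\gamma P=\kappa P$ with $\kappa=D^{1-m}|Z(M)|$. So for each class $C$, the set $\gamma C$ meets $C$ in $\kappa D^m$ points and meets no other class. Consequently $|C\cap\gamma^{-1}X(m)|=\kappa|C|$, that is,
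$$Pu_\gamma^*\one_{X(m)}u_\gamma P=\kappa P .$$
Since $P$ and $u_\gamma$ lie in $\NN$, applying $E_\NN$ replaces $\one_{X(m)}$ by $h_m$. Propositions \ref{mixture} and \ref{heegaard}(2) then give
$$D|Z(M)|=\sum_\EE\alpha_\EE\,|\Hom(\pi_1M,G_\EE)| .$$
Replacing $M$ by $M\#M$ squares the left side and squares each count on the right. So the counts have variance zero with respect to $\alpha$, as required.
\end{proof}

\subsection{The classification}

It remains to remove two possible twists, namely the element $z$ and the class $\omega$. For the first we change the model.

\begin{lemma}\label{boson}
If $\CC$ has a classical model, then it has one in which $\theta_i=1$ whenever $i\in\EE$ and $\alpha_\EE>0$.
\end{lemma}
\begin{proof}
Let $G$ be one of the groups in Proposition \ref{count}, and let $X=\Hom(\pi_1\Sigma,G)$, with base point on $\partial\Sigma$. This is a countable product of copies of $G$, and $\Gamma$ preserves the uniform product measure. Let $w$ be a lift of $\gamma\in\Gamma_m$. The given model shows that $\tau(w)\geq0$, so Propositions \ref{trace}(2) and \ref{count} give
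$$\tau(w)=|G|^{-2m}\,|\Hom(\pi_1B_\gamma,G)| .$$
Since $\pi_1B_\gamma$ is the quotient of $\pi_1Q_m$ by the relations $\gamma(x)=x$, this is the measure of the fixed set of $\gamma$ in $X$. Thus $X$ is a classical model, and we now work with it.

Let $K_a\subset X$ be the set of homomorphisms that kill $a$. The twist $T_a$ fixes $K_a$ pointwise. Since $K_{a_1}\cap K_{a_2}\subset K_c$, the diagonal of $u_\delta$ is at least $\one_{K_{a_1}}\one_{K_{a_2}}$. Project this inequality onto the $\Gamma(1)$-invariants. Taking the diagonal is equivariant, so by Corollary \ref{pants}(3) the left side becomes $f_{a_1}$. The set $K_{a_1}$ is invariant. The sets $K_{a_k}$ with $k\geq2$ are independent $\Gamma(1)$-translates of $K_{a_2}$, each of measure $1/D$, so $\one_{K_{a_2}}$ projects to the constant $1/D$. Hence $f_{a_1}\geq\one_{K_{a_1}}/D$.

Comparing measures, we find $X_{a_1}=K_{a_1}$. So $T_{a_1}$ fixes $X_{a_1}$ pointwise, and $t_{a_1}h_1=h_1$. The lemma now follows from Proposition \ref{mixture}.
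\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We recalled (c)$\Rightarrow$(b) in the introduction, and (b)$\Rightarrow$(a) is trivial. Assume (a). Lemmas \ref{exist} and \ref{boson} and Proposition \ref{count} provide a self-centralizing subcategory $\Rep(G)$, with $z=1$, such that $|G|\,|Z(M)|=|\Hom(\pi_1M,G)|$ for all closed connected oriented $M$. Then $\CC\simeq\Zz(\Vect_G^\omega)$ for some $\omega$, and (Z4) gives
$$\Big|\sum_{\phi\in\Hom(\pi_1M,G)}\langle\phi^*\omega,[M]\rangle\Big|=|\Hom(\pi_1M,G)| .$$
The terms have modulus $1$ and the trivial homomorphism contributes $1$, so every term is $1$. Every class in $H_3(G;\Z)$ has the form $\phi_*[M]$, and $H^3(G,U(1))=\Hom(H_3(G;\Z),U(1))$. Therefore $\omega$ is trivial.
\end{proof}

\begin{remark}
The change of model is needed. For $\Zz(\Vect_{\Z/2})$ the spin structures on $\Sigma$ form a classical model, and the subcategory it selects is generated by the fermion.
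\end{remark}

\section{State Sums and Bounded Genus}

Suppose that a TQFT is computed by a triangulation-independent state sum with nonnegative weights. Fix a triangulation of $\Sigma_g$, with its finite set $\Omega$ of configurations. Mapping cylinders give nonnegative $\Omega\times\Omega$ matrices $R(\gamma)$ with $R(\gamma)R(\gamma')=R(\gamma\gamma')$, and $\rho_g$ is the representation on the image of $R(1)$. We call any such family of matrices a \textbf{nonnegative presentation} of $\rho_g$.

\begin{cor}\label{statesum}
If $\rho_g$ has a nonnegative presentation for infinitely many $g$, then $\CC\simeq\Zz(\Vect_G)$ for a finite group $G$.
\end{cor}
\begin{proof}
We use the classical description of groups of nonnegative matrices \cite{F}. Order the real image of the idempotent $R(1)$ coordinatewise. Two vectors $x,y$ in it have the least upper bound $R(1)\max(x,y)$. So the image is a finite-dimensional vector lattice with closed positive cone, and this cone is spanned by a basis. Each $R(\gamma)$ preserves the cone and is therefore nonnegative in that basis. Now apply Theorem \ref{main}.
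\end{proof}

The next result shows that no test on the torus, or in any fixed range of genera, can replace condition (a).

\begin{prop}\label{sharp}
For every $h$ there is a unitary modular category, not equivalent to any $\Zz(\Vect_K)$, such that $\rho_g$ is sign-free for all $g\leq h$.
\end{prop}
\begin{proof}
Let $p$ be an odd prime and $n=h+1$. Let $U=\F_p^{2n}$ have basis $e_1,f_1,\ldots,e_n,f_n$, and put $\eta=\sum_ke_k\wedge f_k$. Define a group $J=U\times(\Lambda^2U/\langle\eta\rangle)$ by
$$(u,y)(u',y')=(u+u',\,y+y'+\tfrac12u\wedge u'),$$
and let $\beta=e_1^*\cup f_1^*\in H^2(J,\F_p)$. Sending the standard generators of $\pi_1\Sigma_n$ to the $(e_k,0)$ and $(f_k,0)$ defines a homomorphism under which $\beta$ evaluates to $\pm1$ on $[\Sigma_n]$.

On the other hand, $\beta$ vanishes on any subgroup generated by fewer than $2n$ elements. Indeed, the image $U_0\subset U$ of such a subgroup is proper, so $\eta\notin\Lambda^2U_0$. Hence some linear form on $\Lambda^2U/\langle\eta\rangle$ agrees with $e_1^*\wedge f_1^*$ on $\Lambda^2U_0$. Viewed as a function on the subgroup, it has coboundary $-\frac12e_1^*\wedge f_1^*$, which represents $-\beta$.

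Let $J'=J\times\F_p$. Let $G=A_5^{J'}\rtimes J'$ be the regular wreath product, and let $\omega\in H^3(G,U(1))$ be inflated from $\exp(\frac{2\pi i}{p}\,\beta\cup x)$, where $x$ is the last coordinate of $J'$. The class $\omega$ is detected by a homomorphism $\pi_1(\Sigma_n\times S^1)\to J'\subset G$. It vanishes on all subgroups with fewer than $2n$ generators.

Put $\CC=\Zz(\Vect_G^\omega)$. For $g\leq h$, the fundamental group of a mapping torus of $\Sigma_g$ is generated by $2g+1<2n$ elements. By (Z4), the genus $g$ representations of $\CC$ and $\Zz(\Vect_G)$ have the same character. They are unitary, hence isomorphic, and so $\rho_g$ is sign-free.

The self-centralizing subcategories of $\Zz(\Vect_G^\omega)$ with trivial twist are parametrized by abelian normal subgroups of $G$ together with certain twisted bicharacters on them \cite{NN}. Our $G$ has no nontrivial abelian normal subgroup, so $\Rep(G)$ is the only one. An equivalence $\CC\simeq\Zz(\Vect_K)$ would thus force $K\cong G$. Comparing the two formulas (Z4) on $\Sigma_n\times S^1$ gives a contradiction.
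\end{proof}

\section{Discussion}

Theorem \ref{main} concerns nonnegative matrices only. It does not exclude other sign-free sampling schemes, such as the one proposed for twisted doubles in \cite{S}. Several related problems remain:

\begin{enumerate}
\item Which $\CC$ have \emph{monomial} representations $\rho_g$ for all $g$? We expect exactly those with a self-centralizing subcategory, which include the twisted doubles and the Ising categories. Our argument does not apply as it stands, because phases can cancel in \eqref{overlap}.
\item For a category that fails condition (c), how large is the first genus in which $\rho_g$ is not sign-free, as a function of $D$?
\item Does Theorem \ref{main} hold without unitarity, and what is its analogue for fermionic phases?
\item Under which hypotheses on a gapped stoquastic Hamiltonian can the argument of \cite{SGR} be made rigorous in every genus?
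\end{enumerate}

\end{document}
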